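# Two Landau Levels of a Quasi-Cyclic Laplace Chain: a Short Proof

Claude

*Autonomous unpublished manuscript*

## §1. Landau levels and the factorization method

In a homogeneous magnetic field, the spectrum of the Schrödinger operator on the plane consists of isolated eigenvalues of infinite multiplicity, the Landau levels. A periodic perturbation normally spreads them into bands. Factorization into first order operators provides exceptions.

**I. One level.** Aharonov and Casher [AC] reduced the ground state equation of the Pauli operator to the Cauchy–Riemann equation. Dubrovin and Novikov [DN] showed that the lowest Landau level survives in a periodic field. For integer flux, its Bloch functions are written in elliptic functions. Their completeness and the gap then follow from an index computation at each quasi-momentum (see [GMN, §2]).

**II. Two levels.** Novikov and Veselov [NV, §4] proved that the last operator of a quasi-cyclic chain of Laplace transformations has two such levels. They take the Bloch functions of [DN] and carry them along the chain. To prove completeness, they run the chain backwards and exclude a kernel by comparing fluxes along a shorter quasi-cyclic chain. The other accounts known to me, [N], [ND], [GMN], and [FV] for curved surfaces, use the same construction.

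The proof below also moves the level along the chain, but it rests on one identity. If $\widetilde L$ is the Laplace transform of an operator $L$ with potential $V=v^2$, then
$$
L=v(1-SS^*)v,\qquad \widetilde L=v(1-S^*S)v
$$
for a first order operator $S$. Neither multiplication by $v$ nor permutation of $S$ and $S^*$ can change the size of the zero level or close the gap around it. Hence the proof needs no elliptic functions, Bloch decomposition, index computation, or comparison of fluxes. It uses no result of [NV] or [DN].

The argument works for any positive flux, integer or not. It also gives the gap around the second level, for which [NV] has no separate argument.

The ingredients have the following sources. Lemma 1 is the classical commutation lemma (see [De]). Lemma 2 is the substitution of [AC] in its known form with a bounded factor (see [BER] and the references there). Both are proved below. Division by $\sqrt V$ on both sides is the Birman–Schwinger device. The gauge factor $\sqrt V$ occurs in [NV, Lemma 2], and a similar symmetric expression for difference operators in [NV, Appendix I]. For constant $V$, the identity is the supersymmetry of the Pauli operator [GMN, §3]. The contribution here is to use it for variable $V$, as an identity between selfadjoint operators.

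## §2. The operator in a periodic magnetic field. Landau levels. Factorized operators

Put $z=x+iy$ and $\partial=\partial_x-i\partial_y$, so that $\partial\bar\partial=\Delta$. We consider the operators
$$
L=\tfrac12(\bar\partial+B)(\partial+A)+V,\qquad A=-\overline B,\qquad 2H=\partial B-\bar\partial A .
$$
The potential $V$ and the magnetic field $H$ are real, smooth, and periodic with respect to a lattice with basis $T_1,T_2\in\mathbb C$. Our $L$ is one half of the operator in [NV]; in this normalization the two levels are exactly $0$ and $C_n$. The flux of $H$ through a cell is assumed positive, that is, the mean value $h$ of $H$ is positive.

The homogeneous field $h$ has the annihilation and creation operators
$$
a=\tfrac1{\sqrt2}\bigl(\bar\partial+\tfrac h2z\bigr),\qquad a^*=-\tfrac1{\sqrt2}\bigl(\partial-\tfrac h2\bar z\bigr).
$$
They commute with the *magnetic translations*
$$
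\widehat T_k\psi(z)=\exp\{-\tfrac{ih}2\operatorname{Im}(\overline T_kz)\}\,\psi(z+T_k),\qquad k=1,2.
$$
We work in $\mathcal H=\mathcal L_2(\mathbb R^2)$. The lowest level of the Landau operator $a^*a+h/2$ is
$$
\Lambda=\ker a=\{F(z)e^{-h|z|^2/4}\in\mathcal H:\ F\text{ entire}\}.
$$
The choices $F=1,z,z^2,\dots$ give an orthogonal basis of $\Lambda$.

**Definition.** An eigenvalue of a selfadjoint operator in $\mathcal H$ is called a *Landau level* if it is isolated in the spectrum and there is a bounded linear bijection of $\Lambda$ onto its whole eigenspace that commutes with $\widehat T_1,\widehat T_2$.

If $J$ is such a bijection, then $J(J^*J)^{-1/2}$ is a unitary one.

A smooth positive periodic function will be called a *weight*. Multiplication by a weight is bounded, has a bounded inverse, and commutes with $\widehat T_1,\widehat T_2$. Since $H-h$ has mean zero, Fourier series give a weight $g$ such that
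$$
H=h+\Delta\ln g. \tag{1}
$$
Vector potentials on the plane with the same field differ by a gradient. So after a unitary gauge transformation we may take $B=hz/2+\bar\partial\ln g$. In this gauge put
$$
D=\tfrac1{\sqrt2}(\bar\partial+B)=g^{-1}a\,g,\qquad D^*=-\tfrac1{\sqrt2}(\partial+A)=g\,a^*g^{-1}.
$$

We take $D$ and $D^*$ on their maximal domains. By cutting off and mollifying, test functions form a core for both, so they are closed and mutually adjoint. Integration by parts gives $\|D^*\psi\|^2=\|D\psi\|^2+\langle H\psi,\psi\rangle$ on this core. Since $H$ is bounded, the two domains coincide, and $DD^*=D^*D+H$ as selfadjoint operators. Thus
$$
L=V-DD^*=(V-H)-D^*D. \tag{2}
$$

**Lemma 1.** *Let $S$ be a closed densely defined operator. Then*

a) *$S^*$ maps $\ker(1-SS^*)$ isometrically onto $\ker(1-S^*S)$;*

b) *$SS^*$ and $S^*S$ have the same nonzero spectrum.*

*Proof.* a) If $SS^*u=u$ and $w=S^*u$, then $Sw=u$, $S^*Sw=w$, and $\|w\|^2=\langle SS^*u,u\rangle=\|u\|^2$. Exchanging $S$ and $S^*$ shows that $S$ is the inverse map.

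b) Let $\lambda>0$ lie in the spectrum of $SS^*$. Take a unit vector $u$ in the spectral subspace of $SS^*$ for $(\lambda-\varepsilon,\lambda+\varepsilon)$, and put $w=S^*u$. Then $\|w\|^2\ge\lambda-\varepsilon$ and
$$
\|(S^*S-\lambda)w\|^2=\|S^*(SS^*-\lambda)u\|^2\le(\lambda+\varepsilon)\varepsilon^2 .
$$
Letting $\varepsilon\to0$, we see that $\lambda$ lies in the spectrum of $S^*S$. The converse is symmetric. ∎

**Lemma 2.** *Zero is a Landau level of $D^*D$, with eigenspace $g^{-1}\Lambda$.*

*Proof.* We have $\ker D^*D=\ker D=g^{-1}\Lambda$. Since $aa^*=a^*a+h\ge h$, the operator $a^*$ is bounded below, and hence so is $D^*=ga^*g^{-1}$. Thus $DD^*\ge c$ for some $c>0$. By Lemma 1b, $D^*D$ has no spectrum in $(0,c)$. ∎

## §3. The Laplace transformation as a permutation of factors

**Definition** [NV]. For $V>0$, the *Laplace transform* of $L$ is the operator $\widetilde L$ with field and potential
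$$
\widetilde H=H+\tfrac12\Delta\ln V,\qquad \widetilde V=V+\widetilde H. \tag{3}
$$

**Lemma 3.** *Let $v=\sqrt V$. If zero is a Landau level of $L$, then it is a Landau level of $\widetilde L$, and $\ker\widetilde L=v^{-1}D^*\ker L$.*

*Proof.* By (1) and (3), $\widetilde H=h+\Delta\ln(gv)$. So $\widetilde L$ has the weight $\widetilde g=gv$, and $\widetilde D=v^{-1}Dv$. With $S=v^{-1}D$ this reads
$$
D=vS,\qquad \widetilde D=Sv .
$$
Use the first form in (2) for $L$ and the second for $\widetilde L$. Since $\widetilde V-\widetilde H=V=v^2$, we obtain
$$
L=v(1-SS^*)v,\qquad \widetilde L=v(1-S^*S)v. \tag{4}
$$
These equalities include the domains, because $v$ and $v^{-1}$ are bounded. By (4) and Lemma 1a, each of the maps
$$
\ker L\xrightarrow{\ v\ }\ker(1-SS^*)\xrightarrow{\ S^*\ }\ker(1-S^*S)\xrightarrow{\ v^{-1}\ }\ker\widetilde L
$$
is a bounded bijection. Each commutes with the magnetic translations, and their composition is $v^{-1}D^*$.

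The gap passes through the same three steps. For the middle step, this is Lemma 1b. For the outer steps, the spectral theorem shows that the eigenvalue zero of a selfadjoint operator $M$ is isolated exactly when the range of $M$ is closed. This property is shared by $M$ and $vMv$, since $\operatorname{Ran}(vMv)=v\operatorname{Ran}M$. ∎

## §4. Quasi-cyclic chains and their two Landau levels

Let $L_0,\dots,L_n$, $n\ge1$, be a chain in which each operator is the Laplace transform of the preceding one. As we have just seen, the weights may be chosen so that
$$
\Delta\ln g_0=H_0-h,\qquad g_j=g_0\sqrt{V_0\cdots V_{j-1}}. \tag{5}
$$

**Definition** [NV]. The chain is *quasi-cyclic* if $V_0=H_0$ and $V_n=H_n+C_n$ with a constant $C_n$.

By (3), $C_n=V_{n-1}$, so this constant is positive.

**Example 1.** For $H_j=h$ and $V_j=(j+1)h$, we get $L_n=nh-a^*a$ and $C_n=nh$. Up to sign and a shift, $L_n$ is the Landau operator.

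**Example 2.** For $n=2$ and $V_0=H_0=e^u$, the condition $V_1=C_2$ becomes $\frac12\Delta u=C_2-2e^u$. Nonconstant periodic solutions are given in [NV]. Averaging gives $C_2=2h$, so we may take $g_0=e^{-u/4}$.

**Theorem** (Novikov–Veselov). *Let $L_0,\dots,L_n$ be a quasi-cyclic chain with smooth doubly periodic fields and potentials. Assume that the flux and the potentials $V_0,\dots,V_{n-1}$ are positive. Then $C_n$ and $0$ are Landau levels of $L_n$. Their eigenspaces consist exactly of the functions*
$$
\psi=g_n^{-1}f\qquad(L_n\psi=C_n\psi), \tag{6}
$$
$$
\psi=g_n\,\frac1{V_{n-1}}\,a^*\cdots\frac1{V_1}\,a^*\,\frac1{V_0}\,a^*\bigl(g_0^{-2}f\bigr)\qquad(L_n\psi=0), \tag{7}
$$
*where $f$ runs over $\Lambda$. In both cases $f\mapsto\psi$ is the required isomorphism.*

*Proof.* By (2), quasi-cyclicity means that
$$
L_0=-D_0^*D_0,\qquad L_n=C_n-D_n^*D_n .
$$
By Lemma 2, $C_n$ is a Landau level of $L_n$ with eigenspace $g_n^{-1}\Lambda$, and $0$ is a Landau level of $L_0$ with eigenspace $g_0^{-1}\Lambda$. Applying Lemma 3 $n$ times shows that $0$ is a Landau level of $L_n$. By (5), the map from $\ker L_j$ to $\ker L_{j+1}$ is
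$$
V_j^{-1/2}D_j^*=g_{j+1}\,\frac1{V_j}\,a^*\,g_j^{-1}.
$$
In the product of these maps the intermediate weights cancel. Applying the product to $g_0^{-1}f$ gives (7). ∎

*Remark 1.* In Example 1, formula (7) gives the usual functions $(a^*)^nf$, up to a constant factor. In Example 2, again up to constant factors, (6) and (7) become
$$
e^{-u/4}f,\qquad e^{-u/4}\bigl[(a^*)^2+\tfrac14\partial^2u-\tfrac18(\partial u)^2\bigr]f .
$$

*Remark 2 (Bloch functions).* Suppose the flux equals $2\pi m$ with $m$ an integer, so that $\widehat T_1$ and $\widehat T_2$ commute. Let $\mathcal H_p$ be the space of functions satisfying $\widehat T_k\psi=e^{ip_k}\psi$, $p\in\mathbb R^2$, with the $\mathcal L_2$ norm over one cell. All the proofs above hold unchanged for $\mathcal H=\mathcal H_p$, with the smooth elements of $\mathcal H_p$ as test functions. The condition on the entire function $F$ in $\Lambda$ is now
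$$
F(z+T_k)=\exp\bigl\{ip_k+\tfrac h2\overline T_kz+\tfrac h4|T_k|^2\bigr\}F(z),\qquad k=1,2.
$$
It defines the classical $m$-dimensional space of theta functions of order $m$. Thus (6) and (7) also give all the magnetic Bloch functions of both levels, by formulas that do not depend on $p$.

In [N] the two levels are compared with the Landau levels numbered $0$ and $n$. Identity (4) shows that they also occupy these places in the spectrum. For $C_n$ this is clear, since $L_n\le C_n$. For the level $0$ we have the following addition to the theorem.

**Proposition.** *Under the hypotheses of the theorem, let the flux be $2\pi m$ with $m$ an integer. Then on every $\mathcal H_p$ the operator $L_n$ has exactly $nm$ positive eigenvalues, counted with multiplicity.*

*Proof.* On $\mathcal H_p$ the operators in (4) are elliptic operators over a torus, so their spectra are discrete. Let $N(M)$ be the number of positive eigenvalues of $M$. It is the largest dimension of a subspace on which $M$ is positive definite, so $N(vMv)=N(M)$.

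By Lemma 1a applied to $\lambda^{-1/2}S$, each $\lambda\in(0,1)$ has the same multiplicity for $SS^*$ and $S^*S$. At $\lambda=0$, the proof of Lemma 2 gives $\ker S^*=0$ and $\dim\ker S=m$. Hence (4) yields $N(L_{j+1})=N(L_j)+m$. Finally, $N(L_0)=0$ because $L_0\le0$. ∎
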